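\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\M}{\overline{M}}
\newcommand{\n}{\overline{NE}^1}
\newcommand{\s}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Polyhedral effective cones]{Polyhedrality of effective cones of quotients of moduli spaces of stable $n$-pointed curves of genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moduli space, rational curve, effective cone, Mori dream space}
\subjclass[2020]{Primary: 14H10, 14C20; Secondary: 14E30}

\begin{abstract}
Let $X_{n,m}:=\M_{0,n}/\s_{n-m}$, over the complex numbers. The pairs $(n,m)$ for which the closed cone of effective divisors $\n(X_{n,m})$ is polyhedral are classified. They are those with $m\le3$, those with $n\le6$, and the two pairs $(7,4)$ and $(7,5)$. In particular, for every $n\ge8$ four distinguished points already force the cone to have infinitely many extremal rays.
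\end{abstract}
\maketitle

\section{Introduction}

The closed cone $\n(X)$ of effective divisors of a projective variety governs the rational maps defined on $X$, and one of the first things to ask about it is whether it has finitely many generators. For $\M_{0,n}$ it does when $n\le6$ \cite{HT}. That it does not was shown by Castravet, Laface, Tevelev and Ugaglia for $n\ge10$ \cite{CLTU}, by Mullane for $n\ge8$ \cite{Mu}, and by Braun for $n=7$ \cite{Br}. On the other hand, $\n(\M_{0,n}/\s_n)$ is always spanned by boundary divisors \cite{KM}.

Between these extremes lie the spaces $X_{n,m}:=\M_{0,n}/\s_{n-m}$, in which $m$ points remain distinguished. Addressing a question of Keel, Rulla \cite{Ru} proved that the boundary generates $\n(X_{n,m})$ for $m\le2$. The results just quoted show, through the forgetful map to $\M_{0,m}$, that the cone is not polyhedral for $m\ge7$. Here the dividing line is found for every $n$.

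\begin{theorem}\label{T:main}
Let $n\ge4$ and $0\le m\le n$. The cone $\n(X_{n,m})$ is polyhedral if and only if
\[
m\le3,\qquad\text{or}\qquad n\le6,\qquad\text{or}\qquad (n,m)\in\{(7,4),(7,5)\}.
\]
\end{theorem}

Thus $X_{n,m}$ is not a Mori dream space when $n\ge8$ and $m\ge4$. Non-polyhedrality passes from a finite quotient to its cover, so the case $m=4$ strengthens Mullane's theorem. We borrow his use of the residue map, whose one-dimensional fibres were studied in \cite{CGPT}. Our obstructions live on two-dimensional fibres, and most of them are versions of Mumford's ruled surface \cite[\S1.5.A]{La}.

After fixing notation in \S\ref{S:not}, we treat $m=3$ in \S\ref{S:three}. This requires correcting \cite[\S4]{Ru}, where the boundary is said not to generate in that case. In \S\ref{S:res} non-polyhedrality of $\n(X_{n,4})$ is reduced to a statement about one surface. That statement is verified for $n\ge9$ in \S\ref{S:nine} and for $n=8$ in \S\ref{S:eight}. Finally, \S\ref{S:seven} combines Braun's description of $\M_{0,7}$ with a method of Borcherds to show that $X_{7,5}$ is a Mori dream space.

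\section{Notation}\label{S:not}

We work over $\mathbb C$, and $\equiv$ denotes numerical equivalence. The distinguished points are $p_1,\dots,p_m$ and the others are $z_1,\dots,z_d$, where $d=n-m$. The boundary divisor separating a set $T$ of points from the rest is $D_T$.

Pull-back identifies $N^1(X_{n,m})$ and $\n(X_{n,m})$ with the $\s_d$-invariant parts of $N^1(\M_{0,n})$ and $\n(\M_{0,n})$. So if $\n(X_{n,m})$ is polyhedral, the same holds for all smaller $m$. In view of \cite{HT} and \cite[Theorem 1]{Br}, Theorem~\ref{T:main} therefore follows from Propositions \ref{P:three}, \ref{P:nine}, \ref{P:eight} and \ref{P:seven}.

\section{The cone of effective divisors of $X_{n,3}$}\label{S:three}

For $i=1,2,3$ and $1\le k\le d$, let $D_{i,k}$ be the sum of the $D_{\{p_i\}\cup A}$ over the $k$-element sets $A$ of $z$'s. For $2\le k\le d$, let $D_{0,k}$ be the sum of the corresponding $D_A$. Let $\mathcal B_d$ be the cone spanned by these classes, and write classes as $\sum a_i(k)D_{i,k}$.

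The units $\prod(z_a-p_i)^{\alpha_i}\prod_{a<b}(z_a-z_b)^\beta$, with $\alpha_1+\alpha_2+\alpha_3+(d-1)\beta=0$, give relations with coefficients $a_i(k)=\alpha_ik+\beta\binom k2$, where $\alpha_0=0$. There are no others \cite[\S3]{Ru}. Hence, up to scale, the nonzero linear forms which are non-negative on $\mathcal B_d$ are
\begin{equation}\label{E:dual}
\sum_{i=1}^3\mathbb E\,\frac{a_i(Y_i+1)}{Y_i+1}+\sum_k f_k\frac{a_0(k)}{k(k-1)},\qquad\text{where}\quad \sum_i\mathbb E\,Y_i+f=2d-2.
\end{equation}
Here the $Y_i$ are random variables with values in $\{0,\dots,d-1\}$, the $f_k$ are non-negative, and $f=\sum f_k$.

As in \cite{KM,Ru}, the method is to restrict to the boundary. For F-nef divisors the conclusion is due to Fontanari \cite{Fo}.

\begin{proposition}\label{P:three}
$\n(X_{n,3})=\mathcal B_{n-3}$.
\end{proposition}

\begin{proof}
This is classical for $d\le2$. We use induction, so let $N:=d-1\ge2$. Put $c_i=a_i(1)$, $A_i=a_i(N)$ and $\delta=a_0(N)/(N(N-1))$.

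Let $D$ be an invariant effective divisor with no boundary component. Its restriction to $D_{\{p_i,z_d\}}\cong\M_{0,n-1}$ lies in $\mathcal B_N$. This restriction has coefficients $a_i(k+1)-c_i$ for the index $i$, and unchanged coefficients for the other indices. Moreover, for $\{i,j,l\}=\{1,2,3\}$ and $3\le k\le d$,
\begin{equation}\label{E:test}
\begin{gathered}
A_i\le a_i(d)+c_j+c_l,\qquad a_0(N)\le a_0(d)+c_1+c_2+c_3,\\
(k-2)a_0(k)\le k\,a_0(k-1).
\end{gathered}
\end{equation}
The first two come from moving the remaining $z$ on a general member of $D_{i,N}$ or $D_{0,N}$. The third comes from moving the node of a general member of $D_{0,k}$ along the component carrying only $z$'s.

Suppose $D\notin\mathcal B_d$. The ample class $K+\sum D_T$ is a combination of all boundary divisors with positive coefficients \cite{KM}. The segment from it to $D$ meets $\partial\mathcal B_d$ at a class whose coefficients we now denote by $a_i(k)\ge0$. For this class the inequalities (\ref{E:test}) are strict. Also, for each $i$:
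\begin{itemize}
\item[$(R_i)$] every form (\ref{E:dual}), with $N$ in place of $d$, is positive on the restriction to $D_{\{p_i,z_d\}}$.
\end{itemize}
In applying $(R_i)$ we specify $(Y_1,Y_2,Y_3)$ and put any remaining weight on $f_N$.

Some form (\ref{E:dual}) vanishes on our class. Call $x$ a \emph{zero of $i$} if $a_i(x+1)=0$; every value of $Y_i$ in the vanishing form is a zero of $i$. If $f>0$, take the least values of the $Y_i$, and note that $a_0(k)>0$ for $k<d$ by (\ref{E:test}). If $f=0$, pass from the least to the greatest values one index at a time. After renumbering, one of the following cases occurs.

\smallskip
\emph{Case 1: there are zeros $x_i$ of $i$ with $e:=2N-\sum x_i\ge0$, and $a_0(d)=0$ if $e>0$.} Note that $c_i=0$ if $x_i=0$, and that $N(N-1)\delta<\sum c_i$ if $e>0$.

Suppose all $x_i<N$. If $e>0$, lowering $x_i$ by one in $(R_i)$ gives $c_i\le x_i(e-1)\delta$. Then $\sum c_i\le(2N-e)(e-1)\delta\le N(N-1)\delta$, a contradiction. If $e=0$, all $x_i\ge2$. Apply $(R_1)$ to $(x_1-1,Y_2,x_3)$, where $Y_2\in\{0,x_2\}$ has mean $x_2-1$. This gives $c_1/x_1<c_2/x_2$, and by symmetry the reverse also holds.

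Suppose instead $x_1=N$, and put $c=c_2+c_3$, so that $A_1<c$. For $j=2,3$, lowering $x_1$ and $x_j$ by one in $(R_j)$ gives $c_j\le x_j(A_1/N+e\delta)$. Hence
\[
c\le(N-e)(A_1/N+e\delta).
\]
This is absurd for $e=0$. For $e>0$, $(R_1)$ at $(N-1,x_2,x_3)$ gives $c_1<N(e-1)\delta$, whence $N(N-e)\delta<c$. The right side above is again less than $c$.

\smallskip
\emph{Case 2: there are zeros $u,v$ of $1$, and zeros $x_2\ge x_3$ of $2$ and $3$, with $u<x_1:=2N-x_2-x_3<v$.} Then $1\le x_3<N$. If $v<N$, apply $(R_2)$ to $(Y_1,x_2-1,x_3)$ with $Y_1\in\{u,v\}$ of mean $x_1-1$; this gives $c_2<0$. So $v=N$ and $A_1<c_2+c_3$. Put $s=N-x_1$ and $w=N-1-u$, so that $1\le s\le w$. Taking $Y_1\in\{u,N-1\}$ instead gives
\[
c_2<x_2(w-s)A_1/(wN).
\]
If $x_2<N$, the same holds for the index $3$. Then $c_2+c_3<(N+s)(w-s)A_1/(wN)\le A_1$, a contradiction.

So $x_2=N$, $x_3=s$, and $sA_1<wc_3$. Next, $(s+u)c_1\le uA_2$. This is trivial for $u=0$, and otherwise follows from $(R_1)$ at $(Y_1,N-1,s)$ with $Y_1\in\{u-1,N-1\}$ of mean $x_1-1$. As $A_2<c_1+c_3$, we get $sA_2<(s+u)c_3$. Finally $(R_3)$ at $(Y_1,N-1,s-1)$, with $Y_1\in\{u,N-1\}$ of mean $x_1$, gives the contradiction
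\[
\frac{c_3}s<\frac{A_2}N+\frac{(w-s+1)A_1}{wN}<\frac{c_3}{s}\cdot\frac{u+w+1}N=\frac{c_3}s.\qedhere
\]
\end{proof}

\begin{remark}
The counterexample for $m=3$ in \cite[\S4]{Ru} (we refer to the arXiv version) starts from an incorrect class for the Keel--Vermeire divisor. The terms $D_{346}+D_{356}+D_{12}$ there should be $2(D_{346}+D_{356}+D_{456}+D_{12})$. The three $\s_3$-translates of the divisor then add up to $D_{1,1}+D_{2,1}+D_{3,1}+2D_{3,2}$.
\end{remark}

\section{Residues, and a criterion for non-polyhedrality}\label{S:res}

Let $s\in\{2,3\}$, and fix integers $k_2,\dots,k_{s+1}\ge2$ with $\sum(k_i-1)=d-1$. On a smooth member of $Y:=\M_{0,d+s+1}$ put $p_1=\infty$ and
\[
\omega=\frac{\prod_{i\ge2}(z-p_i)^{k_i-1}}{\prod_a(z-z_a)}\,dz .
\]
This form has simple poles at $p_1$ and the $z_a$, and its residues $r_a$ at the $z_a$ add up to $1$. Let $U\subset\{\sum r_a=1\}$ be the open set where no non-empty partial sum vanishes. The next lemma is essentially contained in \cite{Mu}.

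\begin{lemma}
The residue map extends to a flat projective surjection $Y_U\to U$ from an $\s_d$-invariant open subset of $Y$. Its fibres have pure dimension $s-1$ and no component in the boundary.
\end{lemma}

\begin{proof}
Let $Y_U$ be the closure of the graph in $Y\times U$. It is non-empty, since any general polynomial with derivative proportional to $\prod(z-p_i)^{k_i-1}$ gives equal residues.

Take a degenerating one-parameter family whose residues converge in $U$. Forget the zeros of $\omega$ and stabilize. A section of the log dualizing sheaf of a genus zero curve is determined by its residues, so $\omega$ has a limit. This limit has nonzero residue at every node and marked point. Hence the zeros stay away from these points, and by stability every component carries a zero.

It follows that the limit in $Y$ has at most $s-1$ nodes. It also follows that each node either cuts off only zeros, or cuts off points whose orders add up to $-1$. Along boundary divisors of these two kinds the units $r_a/r_b$ have order zero. So the residue map is regular at the limit, and $Y_U$ is an open subset of $Y$.

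The open strata of $Y$ are affine. Therefore a complete subvariety of positive dimension meets, in a divisor, the strata deeper than that of its generic point. By induction, a complete subvariety of $Y_U$ whose generic point has $j$ nodes has dimension at most $s-1-j$. Every component of a fibre has dimension at least $s-1$, so $j=0$ and equality holds. Surjectivity and flatness follow.
\end{proof}

Put $X=\M_{0,d+4}$. If $s=3$ let $X_U=Y_U$, and if $s=2$ let $X_U\subset X$ be the universal curve over $Y_U$. In both cases $X_U\to U$ is flat and projective, with two-dimensional fibres $X_r$.

The following criterion adapts the one for surfaces in \cite[\S2]{CLTU}.

\begin{proposition}\label{P:crit}
Let $r\in U$, and let $j:Z\to X_r$ be a generically finite morphism from a smooth projective surface. Assume that every component of $X_r$ is an $\s_d$-translate of $j(Z)$, and put $\Lambda=j^*N^1(X)^{\s_d}$. Suppose that $\Lambda$ contains a nef class $M\ne0$ and the class of an effective divisor $F\neq0$ such that
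\begin{enumerate}
\item $M^2=M\cdot F=0$, and
\item no effective $\R$-divisor numerically proportional to $M$ has support containing $F$.
\end{enumerate}
Then $\n(X_{d+4,4})$ is not polyhedral.
\end{proposition}

\begin{proof}
Let $\mathcal P=j^*\n(X_{d+4,4})$. We first show that $\mathcal P\subseteq\n(Z)$. Let $D$ be an invariant effective divisor, with equation $\sigma$. Pull $X_U$ back to a general curve germ through $r$, with parameter $\tau$, and normalize. Choose a component of the special fibre minimizing $\operatorname{ord}\sigma/\operatorname{ord}\tau$. A suitable $\sigma^a/\tau^b$ is then regular, and nonzero on that component. Taking norms and using invariance, we see that a multiple of $j^*D$ is effective.

Next, $\mathcal P$ contains every rational class $j^*D$ in the positive cone of $\Lambda$. By flatness, the intersection form of invariant classes on the generic fibre is a positive multiple of that on $Z$. By Riemann--Roch, a multiple of $D$ is thus effective on the generic fibre. So $D\equiv D_1+V$ with $D_1$ effective and $V$ disjoint from the generic fibre, and by averaging both may be taken invariant. Then $j^*V$ is orthogonal to $\Lambda$, so it vanishes by the Hodge index theorem.

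Suppose $\mathcal P$ is polyhedral. A supporting hyperplane of $\mathcal P$ at $M$ also supports the positive cone, so it is $M^\perp$. Hence $\mathcal P$ contains a neighbourhood of $M$ in $\Lambda\cap M^\perp$. In particular, for small $\epsilon>0$ there is a Zariski decomposition $M-\epsilon F\equiv P+N$. As $P$ is nef and $P\cdot M=0$, the class $P$ is proportional to $M$. So is $N+\epsilon F$, contrary to (2).
\end{proof}

Condition (2) holds automatically if the curves orthogonal to $M$ span a negative definite space.

\section{The cone of effective divisors of $X_{n,4}$, $n\ge9$}\label{S:nine}

Take $s=2$, $(p_1,p_2,p_3)=(\infty,0,1)$, $r=(1/d,\dots,1/d)$, and put $k_1=d$. Let $f$ be the polynomial with $f(0)=0$, $f(1)=1$ and $f'$ proportional to $z^{k_2-1}(z-1)^{k_3-1}$. It fixes each $p_i$, with local degree $k_i$. The residues of $\omega$ are equal exactly when the $z_a$ form a fibre of $f$.

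Let $t:B\to\PP^1$ be the Galois closure of $f$, with group $G$. The set $t^{-1}(p_i)$ has $|G|/k_i$ points. Let $Z$ be the blow-up of $B\times\PP^1$ at the points of $t^{-1}(p_i)\times\{p_i\}$, for $i=1,2,3$. This separates the sections $p_i$ and $z_a$ and makes $Z\to B$ a stable family. We obtain $j:Z\to X_r$ as in Proposition~\ref{P:crit}.

Let $E_i$ be the sum of the exceptional curves over $t^{-1}(p_i)$, let $F_i$ be the sum of the other components of those fibres, and let $\sigma_i$ be the section $p_i$. Each is, up to a multiple, the pull-back of an invariant boundary divisor, so its class lies in $\Lambda$. We will take $F=F_1$.

\subsection{The case $d\ge6$}
Choose $k_2,k_3$ as equal as possible. Then all $k_i\ge3$, and the numbers $1/k_i$ satisfy the strict triangle inequalities. Contracting $F_1+F_2+F_3$ gives a $\PP^1$-bundle $P\to B$ with an action of $G$.

Every invariant section of $P$ has positive square. Indeed, such a section comes from the graph of $g\circ t$ for some map $g:\PP^1\to\PP^1$. Its square is
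\[
|G|\Bigl(2\deg g\pm\frac1{k_1}\pm\frac1{k_2}\pm\frac1{k_3}\Bigr),
\]
with a minus sign exactly where $g(p_i)=p_i$, and for constant $g$ there is at most one minus sign.

A section of negative square would be unique, hence invariant. So $P$ is semistable, and $-K_{P/B}$ is nef of square zero \cite[\S1.5.A]{La}. Let $M\in\Lambda$ be its pull-back. By the next lemma the only curves orthogonal to $M$ are the components of the $F_i$, so Proposition~\ref{P:crit} applies.

\begin{lemma}
No curve on $P$ is orthogonal to $K_{P/B}$.
\end{lemma}

\begin{proof}
Such curves are proportional to $K_{P/B}$, hence pairwise disjoint. By adjunction and Hurwitz they are \'etale over $B$. So if one exists, there is an invariant \'etale multisection $\Gamma$, of degree at least two. The stabilizer of $b\in t^{-1}(p_i)$ acts on the fibre $P_b$ by a rotation of order $k_i\ge3$.

If $\Gamma$ has degree two, $\Gamma_b$ consists of the fixed points of this rotation. Then $\Gamma/G\to\PP^1$ is unramified, so $\Gamma$ splits into two disjoint invariant sections.

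If the degree is at least three, the pointed lines $(P_b,\Gamma_b)$ are all isomorphic, because their moduli space is affine. Let $H\subset PGL_2$ be their finite automorphism group. Then $P$ is associated to a $G$-equivariant $H$-torsor on $B$. Its quotient by $G$ is an $H$-cover of $\PP^1$, branched only at the $p_i$, with local monodromy of order $k_i$. Since $k_1\ge6$, the group $H$ is cyclic or dihedral. Since all $k_i\ge3$, the monodromy group is cyclic. Its fixed points again give two disjoint invariant sections.

Disjoint sections have opposite squares, so both cases are impossible.
\end{proof}

\subsection{The case $d=5$}
Take $(k_1,k_2,k_3)=(5,4,2)$. The surface $S=Z/G$ is the blow-up of $\PP^1_t\times\PP^1_z$ in the ideals $(t-p_i,(z-p_i)^{k_i})$, written in local coordinates. It has Du Val singularities, and $N^1(S)$ pulls back into $\Lambda$. We keep the names $E_i,F_i,\sigma_i$ for the reduced images of these curves. With $h=\{z=\text{const}\}$ and $v=\{t=\text{const}\}$,
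\[
E_i^2=-1/k_i,\quad F_i\equiv v-k_iE_i,\quad\sigma_3\equiv h-E_3,\quad -K_S\equiv F_1+F_2+2\sigma_3 .
\]
The intersection matrix of $F_1,F_2,\sigma_3$ is negative definite, and its inverse has diagonal $(-1,-\frac32,-20)$. The class
\[
M=\xi(h-E_1-E_2)+v-2E_3,\qquad \xi=\tfrac19(20+2\sqrt{10}),
\]
is orthogonal to these three curves, and $M^2=2\xi-\frac9{20}\xi^2-2=0$.

We claim that $M$ is nef. Suppose $M\cdot\Gamma<0$ for an irreducible curve $\Gamma$. The projection $\Gamma^*$ of $\Gamma$ to $\{F_1,F_2,\sigma_3\}^\perp$ is effective and negative on $M$, so $(\Gamma^*)^2<0$. By adjunction, $(\Gamma^*)^2\ge\Gamma^2\ge-2-K_S\cdot\Gamma$, so the integer $-K_S\cdot\Gamma$ is $0$ or $1$. If it is $1$, the diagonal entries above give $(\Gamma^*)^2\ge\Gamma^2+1\ge0$. Hence $\Gamma$ is disjoint from $F_1$, $F_2$ and $\sigma_3$.

The only such curve on which $t$ or $z$ is constant is $F_3$, and $M\cdot F_3=\xi-2>0$. So we may take the norm of $t$ under $z:\Gamma\to\PP^1$. Since $\Gamma$ misses $F_1$ and $F_2$, this norm is $cz^e$ with $e>0$. Since $\Gamma$ misses $\sigma_3$, we have $t=1+O((z-1)^2)$ on every branch over $z=1$, so the norm is $1+O((z-1)^2)$. This contradiction proves the claim.

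A curve orthogonal to $M$ is also orthogonal to the Galois conjugate of $M$. Its class therefore lies in the negative definite span of $F_1,F_2,\sigma_3$. So no nonzero effective divisor on $S$, or on $Z$, is proportional to $M$. Together the two cases give

\begin{proposition}[$n\ge9$]\label{P:nine}
$\n(X_{n,4})$ is not polyhedral.\qed
\end{proposition}

\section{The cone of effective divisors of $X_{8,4}$}\label{S:eight}

Now take $d=4$, $s=3$ and $k_2=k_3=k_4=2$. This time $M$ will come from a genus two curve of square zero, no multiple of which moves. The curve exists for special residues. Choose $c$ and $\rho$ with
\[
V:=3(c+c^{-1})=2+4\sqrt5,\qquad \rho=\frac{V+6}{V-18},
\]
and let $r$ be proportional to $(1,1,1,\rho)$. As $\rho$ is irrational, $r\in U$.

\subsection{The surface and the class}
Change the coordinate so that $z_4=\infty$ and $z_1,z_2,z_3$ are the roots of $P=z^3+Az+B$. Then $\omega$ is proportional to $dP/P-(\rho+3)\,dz/(z-p_1)$. In terms of the elementary symmetric functions $e_i$ of $p_2,p_3,p_4$, this means
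\begin{equation}\label{E:AB}
p_1=-\frac{\rho e_1}3,\qquad A=\frac{\rho e_2}{\rho+2},\qquad B=\frac{\rho(e_1A/3-e_3)}{\rho+3}.
\end{equation}
So $X_r/\s_3$ is irreducible, and we let $Z$ be a resolution of a component of $X_r$. Put $D=j^*D_{\{p_2,p_3,p_4\}}$.

Let $a,b$ be $A,B$ divided by their values at $p_2=p_3=p_4=1$, and put $g(z)=z^3-3az+2b$. Take a M\"obius map sending the roots of $g$ to the cube roots of unity, and let $x,y$ be the images of $p_4,\infty$. This defines a dominant rational map
\[
Z\dashrightarrow Q:=(\PP^1_x\times\PP^1_y)/\s_3,
\]
where $\s_3$ acts diagonally, by inversion and by cube roots of unity. The orbits of $y$ and of $x$ are given respectively by $t=b^2/a^3$ and $J=u_3^2/u_2^3$, where
\[
u_2=ap_4^2-2bp_4+a^2,\qquad u_3=bp_4^3-3a^2p_4^2+3abp_4+a^3-2b^2
\]
are the covariants of $g$ evaluated at $p_4$. The map $(t,J):Q\to\PP^1\times\PP^1$ is finite. So $Z\to Q$ is a morphism provided $t$ and $J$ are morphisms, which we now check.

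Both factor through the space $\M_{0,5}$ of $(z_1,\dots,z_4,p_4)$. This is the plane with coordinates $(z_1:z_2:z_3:p_4)$, $z_1+z_2+z_3=0$, blown up at $o_0=\{z_1=z_2=z_3\}$ and at the three points $o_i=\{z_j=z_k=p_4\}$. Let $\ell$ be the class of a line, let $E_i$ be the exceptional curves, and put $\phi=\ell-E_0$. Then $t$ is a morphism on $\M_{0,5}$, with fibre class $6\phi$. The function $J$ is a morphism except where $p_4$ is a double root of $g$, that is, where $(p_4,a,b)=(1,1,1)$ up to scaling.

The preimage of this locus in $Z$ is $D$, because $p_1=p_4-(\rho+3)P(p_4)/P'(p_4)$ is regular there. Near it, write $p_i=1+\delta_i$ with $\delta_2+\delta_3+\delta_4=0$. By (\ref{E:AB}),
\[
t-1=\frac{1+\rho}{1-\rho}\,e_2(\delta)+O(\delta^3).
\]
Call this quadratic term $q$. The leading forms of $u_2$ and $u_3$ are $\delta_4^2-q$ and $\delta_4^3+3q\delta_4$, which are coprime. Since the $\delta_i$ generate the ideal of $D$, the function $J$ is a morphism on $Z$, with fibre class $12\ell-6E_0-6D$.

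We also see that $F:=t^*(1)-2D$ is effective. It is contracted to the image of $(1,1)$ in $Q$, since $x$ and $y$ tend to the same root when the other two roots of $g$ merge. Its class lies in $\Lambda$.

At $o_1,o_2,o_3$ we have $(p_4,A,B)=(1,-3,2)$. There $g$ is proportional to
\[
h_-(z-h_+)^3-h_+(z-h_-)^3,\qquad h_+=\frac{c(3-c)}{1+c},\quad h_-=\frac{3c-1}{c(1+c)} .
\]
So these points map to the orbit of a point $(x_0,y_0)$ with
\[
x_0/y_0=c,\qquad s_0:=x_0^3=\frac{c(3c-1)}{3-c}.
\]
Both $x_0$ and $y_0$ have trivial stabilizer.

Let $\Sigma$ be the blow-up of $\PP^1\times\PP^1$ along the six translates of the subscheme defined by $(y-y_0,(x-x_0)^2)$. Let $E$ be its Cartier exceptional divisor, so that $E^2=-12$. The ideal of the image of this subscheme in $Q$ pulls back to that of $2(E_1+E_2+E_3)$. We thus have a morphism $\pi:Z\to\Sigma/\s_3$.

Write $H_x$ for the class of $\{x=\text{const}\}$, and similarly $H_y$. Consider the invariant class
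\[
M_\Sigma=8H_x+3H_y-2E,\qquad M_\Sigma^2=0.
\]
Descending it to $\Sigma/\s_3$ and pulling back by $\pi$ gives
\[
M=8(2\ell-E_0-D)+3\phi-4(E_1+E_2+E_3)=-4K_{\M_{0,5}}+7\phi-8D.
\]
This lies in $\Lambda$, since $\phi$ is pulled back from the space $\M_{0,4}$ of the $z_a$.

\subsection{The genus two curve}
We change the ruling of $\Sigma$. Put $s_1=1/s_0$, and let $L$ be the linear polynomial with
\[
L(s_1)=1,\qquad L(s_0)=\nu:=\frac{(3c-1)^2(c+3)}{(3-c)^2(3c+1)}.
\]
There is a polynomial $K$ of degree at most two such that $\psi=K/L$ satisfies $\psi(s_0)=c$, $\psi(s_1)=1/c$ and $\psi'(s_i)=\psi(s_i)/(3s_i)$. Indeed, the condition for the cubic Hermite interpolant of $\psi L$ to be quadratic is
\[
\nu\Bigl(\frac c{3s_0}-\Delta\Bigr)+\frac{s_0}{3c}-\Delta=0,\qquad
\Delta:=\frac{c-c^{-1}}{s_0-s_1}=\frac{(3c-1)(3-c)}{3(3c^2-2c+3)},
\]
and this holds. Consequently $G=K(x^3)y-xL(x^3)$ and $G^*=x^6y\,G(1/x,1/y)$ vanish on the six subschemes, and define members of the class $H_w:=6H_x+H_y-E$. The function $w=G/G^*$ is $\s_3$-equivariant.

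Along $y=\infty$ we have $w=-K(x^3)/(x^5L(x^{-3}))$. Let $w_0$ be the value of this function at $x_0$, and $\kappa$ the value of $d\log w/d\log x$. Then
\begin{equation}\label{E:jet}
\begin{aligned}
x_0^2w_0&=-\frac{c\nu}{s_0}=\frac{3c^2+8c-3}{3c^2-8c-3},\\
\kappa&=-4+3\frac{\nu-1}{s_0-s_1}\Bigl(\frac{s_0}\nu+s_1\Bigr)=-\frac{2(V-2)}{V+10}.
\end{aligned}
\end{equation}

Contract in $\Sigma$ the strict transforms of the six fibres of $x$ through the centres. The result is a $\PP^1$-bundle $\mathbb F_{2e}$ over $\PP^1_x$, from which $H_w$ is pulled back, and $H_w^2=0$.

We claim that $e=0$. Otherwise the negative section is invariant, and so it is the graph of a non-constant map of degree $6-e$ with six critical points. Thus $e\le2$. All members of $|H_w|$ contain this section, so $w$ is an equivariant function of $x$ alone, of degree at most two. It is then a monomial, which is impossible since $\kappa$ is irrational.

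Hence $(x,w)$ exhibits $\Sigma$ as the blow-up of $\PP^1_x\times\PP^1_w$ along the orbit of the length two subscheme at $(x_0,w_0)$ with logarithmic slope $\kappa$. The exceptional divisor is $E'\equiv12H_x-E$, and
\[
M_\Sigma=2H_x+3H_w-E'.
\]

Consider the invariant functions
\[
\lambda=\frac{x(w^3+1)}{w(x^2w+1)},\qquad\mu=\frac{x(w^3-1)}{w(x^2w-1)},
\]
with values $\lambda_0,\mu_0$ at $(x_0,w_0)$. Logarithmic differentiation shows that the curve $C=\{\lambda=\lambda_0\}$ has slope $\kappa$ there exactly when $\mu_0/\lambda_0=(2+\kappa)/(3\kappa)$. From (\ref{E:jet}) and $w_0^3=(x_0^2w_0)^3/s_0^2$ one finds
\[
\frac{\mu_0}{\lambda_0}=-\frac{V^3-6V^2-52V+56}{8(V^2-6V-32)},\qquad\frac{2+\kappa}{3\kappa}=-\frac4{V-2}.
\]
For our value of $V$ both equal $-1/\sqrt5$, and $\lambda_0^2=5(\sqrt5-2)^2$.

The equation of $C$ is quadratic in $x$, with square-free discriminant $(w^3+1)^2-4\lambda_0^2w^3$. So $C$ is smooth and irreducible of genus two. Its strict transform has class $M_\Sigma$. Therefore $M_\Sigma$ and $M$ are nef.

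\subsection{The curve does not move}
The next calculation is that of a first obstruction class in the sense of Ueda \cite{Ue}.

\begin{lemma}\label{L:rigid}
Every invariant effective $\R$-divisor on $\Sigma$ proportional to $M_\Sigma$ is supported on $C$.
\end{lemma}

\begin{proof}
Otherwise, subtracting a multiple of $C$ and passing to rational coefficients, we find an invariant divisor of class $kM_\Sigma$ disjoint from $C$, with $k>0$ even. Let $H(x,w)$ be its equation, and put $H_0=w(x^2w+1)$.

The functions $\lambda,\mu$ generate the invariant field. If $\theta^2=x^2w+2+(x^2w)^{-1}$, then
\[
\theta^2=\frac{4(1-\mu^2)}{\lambda^2-\mu^2},\qquad\lambda^2\theta^2=w^3+2+w^{-3}.
\]
The pencil $\lambda$ has four orbits of base points, represented by $(\mp1,-1)$, $(0,0)$ and $(\infty,0)$. At all other points of $C$, the map $(\lambda,\mu)$ is an \'etale morphism to $\PP^1\times\PP^1$. The base points are blown up to the lines $\mu=\pm1$, $\mu=\lambda$ and $\mu=-\lambda$. Along these lines a local equation of $\{H_0=0\}$ is asymptotic to a constant times $\theta$, $(\lambda\theta)^{-2/3}$ and $(\lambda\theta)^{-4/3}$ respectively. Put
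\[
\Psi=\frac{H^{1/k}}{H_0}\,(\mu^2-1)^{1/2}(\mu-\lambda)^{1/3}(\mu+\lambda)^{2/3}.
\]
The curve $\{H=0\}$ avoids the base points. So the rational function $\Psi^{6k}$ of $(\lambda,\mu)$ is a unit where the four lines meet $\lambda=\lambda_0$. Up to constants, $\Psi$ restricts to
\[
(\lambda\mp1)^{5/6}(\lambda\pm1)^{7/6}\ \text{ on }\mu=\pm1,\qquad
\lambda(\lambda^2-1)^{1\mp1/6}\ \text{ on }\mu=\pm\lambda,
\]
and to $(\mu-\mu_0)^2$ on $\lambda=\lambda_0$.

Let $\varphi(\mu)=\partial_\lambda\log\Psi\,|_{\lambda=\lambda_0}$. Differentiating along the four lines gives
\[
\varphi(\pm1)=\frac{2\lambda_0\mp\frac13}{\lambda_0^2-1},\qquad
\varphi(\pm\lambda_0)=\frac1{\lambda_0}+\frac{(2\mp\frac13)\lambda_0}{\lambda_0^2-1}-\frac2{\lambda_0\mp\mu_0}.
\]
The function $\varphi$ is regular on $\PP^1\setminus\{\mu_0\}$. At $\mu_0$ it has at most a double pole, because $H$ lies in the $k$th power of the ideal $(\lambda-\lambda_0,(\mu-\mu_0)^2)$. Hence the form
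\[
\frac{\varphi(\mu)(\mu-\mu_0)^2\,d\mu}{(\mu^2-1)(\mu^2-\lambda_0^2)}
\]
has poles only at $\pm1$ and $\pm\lambda_0$. By the values above, its residues add up to $-1/(3(\lambda_0^2-1))$. This contradicts the residue theorem.
\end{proof}

Suppose an effective divisor on $Z$ proportional to $M$ contains $F$. Each of its connected components has square zero, so none is contracted by $\pi$. Its push-forward therefore passes through the image of $(x,y)=(1,1)$. But at that point $w=1$ and $\lambda=1\ne\lambda_0$, contrary to Lemma~\ref{L:rigid}. So Proposition~\ref{P:crit} applies, and we have

\begin{proposition}\label{P:eight}
$\n(X_{8,4})$ is not polyhedral.\qed
\end{proposition}

\section{The cone of effective divisors of $X_{7,5}$}\label{S:seven}

We use the following standard criterion (see \cite{HK} and \cite[\S\S3--4]{KKL}). A $\Q$-factorial projective variety with $\operatorname{Pic}_\Q=N^1_\Q$ is a Mori dream space if its movable cone is covered by finitely many rational polyhedral cones whose multigraded section rings are finitely generated.

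\begin{lemma}\label{L:extract}
Let $(V,\Delta)$ be a klt pair with $K_V+\Delta\sim_\Q0$, where $V$ is a Mori dream space. Let $W\to V$ be a $\Q$-factorial projective model extracting a single divisor $E$, of negative discrepancy. Then $W$ is a Mori dream space.
\end{lemma}

\begin{proof}
For each of the finitely many small $\Q$-factorial modifications $V'$ of $V$, let $g:W'\to V'$ extract $E$ \cite[Corollary 1.4.3]{BCHM}. Let $L_1,\dots,L_k$ be basepoint free generators of the nef cone of $V'$. The cones spanned by the $g^*L_i$ and $-E$ cover the movable cone of $W$.

Let $T$ be the total space of $\bigoplus g^*L_i^{-1}$. It is projective over $\operatorname{Spec}H^0(\mathcal O_T)$. The pull-back of the crepant boundary of $W'$, together with the coordinate hyperplanes, is a log canonical boundary $\Theta$ with $K_T+\Theta\sim_\Q0$. It contains $E$ with some coefficient $e>0$.

By \cite[Theorem 1.1]{Bi}, if an effective $\Q$-Cartier divisor is removed from the boundary of a relatively $\Q$-trivial log canonical pair, the resulting pair has a good minimal model or a Mori fibre space. So the section ring of $K_T+\Theta-eE\sim_\Q-eE$ is finitely generated. This is the section ring of our cone.
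\end{proof}

Let $X'\to\M_{0,7}$ be the cyclic triple cover branched along the sum $B_2\sim-3K$ of the $21$ divisors $D_T$ with $\#T=2$. Let $S$ be the K3 surface of Picard number $20$ and discriminant $3$. Building on work of Mukai, Braun \cite[\S\S2--5]{Br} proves that $X'$ is birational to the Hilbert square $S^{[2]}$. He also proves that the prime divisors of $S^{[2]}$ correspond exactly to those of $X'$ not lying over $B_2$.

The N\'eron--Severi lattice of $S^{[2]}$ is $N=U\oplus E_8^2\oplus A_2\oplus A_1$, where $U$ now denotes the hyperbolic plane. Comparing ranks, $N_\R$ is the quotient of $N^1(\M_{0,7})$ by the components of $B_2$. Thus $\s_7$ acts on $N$ by isometries preserving the movable cone. As a representation, $N_\R$ is the permutation module on triples modulo Keel's relations, which form the irreducible module $(5,2)$. So its irreducible summands have dimensions $1,6,14$, and a transposition $\iota$ has trace $9$.

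We need three facts about Hilbert squares of K3 surfaces \cite{BM,MY}.
\begin{enumerate}
\item The interior of the movable cone is a chamber cut out of the positive cone by the $(-2)$-classes of $N$.
\item A rational polyhedral subcone of the closed movable cone is a finite union of rational polyhedral cones, each nef on some smooth small modification.
\item Nef divisors on these modifications are semi-ample.
\end{enumerate}

\begin{lemma}\label{L:mov}
The $\iota$-invariant part of the closed movable cone of $S^{[2]}$ is rational polyhedral.
\end{lemma}

\begin{proof}
We follow the method of Borcherds \cite{Bo}. The lattice $N$ is the orthogonal complement of $A_5$ in $L=U\oplus E_8^3$. Its discriminant group is $\mathbb Z/6$, so the action of $\s_7$ extends to $L$, acting on $A_5$ by diagram automorphisms. Let $h$ be the $\s_7$-average of an ample class.

The roots of $L$ orthogonal to $h$ are exactly those of $A_5$. Indeed, none lies in $N$, so they form an irreducible system containing $A_5$. By $\s_7$-invariance its rank is $5$ or at least $11$. In the latter case it has type $A$ or $D$, and so contains a root orthogonal to $A_5$, which is impossible.

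Hence the Weyl chamber $\mathcal D$ of $L$ which contains $h$, and has the simple roots of $A_5$ among its simple roots, is $\s_7$-invariant. By \cite[Chapters 23 and 27]{CS}, its simple roots are the roots $\alpha$ with $\alpha\cdot w=1$, where $w$ is isotropic and $w^\perp/w$ is the Leech lattice. Moreover $\mathcal D$ contains only countably many isotropic rays.

Involutions of the Leech lattice have trace $8$, $0$, $-8$ or $-24$. So $\iota$ cannot have trace $9+5$ on $L$, and it must reverse the diagram $A_5$.

The projection of $w$ to $N_\R$ has positive square. It follows that only finitely many simple roots project to vectors of negative square in $N_\R$. Thus $\mathcal D\cap N_\R$ is cut out of the closed positive cone by finitely many rational half-spaces. Having only countably many isotropic rays, it is rational polyhedral. By (1) it lies in the closed movable cone.

It remains to see that the two cones have the same $\iota$-invariant part. If not, some invariant class $x\in\mathcal D$ in the interior of the movable cone is orthogonal to a simple root $\alpha\notin A_5$. Then $A_5$, $\alpha$ and $\iota\alpha$ form a Dynkin diagram of finite type. There are four possibilities.
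\begin{itemize}
\item If $\alpha$ is not joined to $A_5$, then $\alpha\in N$.
\item If $\alpha$ is joined to the middle node, it spans $E_6$ with $A_5$, and $E_6$ has a root orthogonal to $A_5$.
\item If $\alpha$ is joined to the second or fourth node, the diagram contains $\widetilde D_6$, which is not of finite type.
\item If $\alpha$ is joined to an end node, the diagram is $A_7$, whose highest root is orthogonal to $A_5$.
\end{itemize}
So $x$ is orthogonal to a root of $N$, contradicting (1).
\end{proof}

\begin{proposition}\label{P:seven}
$X_{7,5}$ is a Mori dream space. In particular $\n(X_{7,5})$ is polyhedral.
\end{proposition}

\begin{proof}
The deck group of $X'\to X_{7,5}$ acts regularly on the ample model of $h$, which is a small modification of $S^{[2]}$. The quotient map is unramified in codimension one, because $X'\to X_{7,5}$ has divisorial ramification only over $B_2$. So the quotient is klt. Let $V$ be a small $\Q$-factorialization of it; then $K_V\sim_\Q0$. By Lemma~\ref{L:mov}, facts (2) and (3), and finite generation of invariants, $V$ is a Mori dream space.

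The map $X_{7,5}\dashrightarrow V$ extracts no divisor, and contracts exactly the images of the components of $B_2$. Since $K_{\M_{0,7}}+\frac13B_2\sim_\Q0$, these have discrepancy $-\frac13$ over $V$, or $-\frac23$ for the one fixed pointwise by $\iota$. Extract them one at a time, keeping the crepant boundary, and apply Lemma~\ref{L:extract}. The result is a Mori dream space isomorphic to $X_{7,5}$ in codimension one.
\end{proof}

\end{document}
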